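\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{fact}{Fact}[section]
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{corollary}[fact]{Corollary}

\newcommand{\M}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\EL}{\M{EL}}
\newcommand{\ELc}{\ensuremath{\mathsf{EL}^{\mathsf c}}}
\newcommand{\MP}{\M{MP}}
\newcommand{\GC}{\M{GC}}
\newcommand{\RC}{\M{RC}}
\newcommand{\CT}{\M{CT}}
\newcommand{\CC}{\M{CC}}
\newcommand{\KV}{\M{KV}}
\newcommand{\RM}{\M{RM}}
\newcommand{\RF}{\M{RF}}
\newcommand{\toot}{\leftrightarrow}
\newcommand{\pre}[2]{#1{\upharpoonright}#2}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{The Decision Problem for Constructive S1S}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the decision problem for S1S in constructive mathematics,
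with all intuitionistic connectives and with set variables ranging over
all boolean sequences. The answer depends on what is assumed about
sequences. Assuming Markov's principle and generalised continuity, we
translate every formula into a parity automaton and show that every
sentence is provable or refutable. Thus the S1S theory of Kleene's
function realizability is decidable, although the additive Ramsey theorem
and Büchi complementation fail there. Assuming Church's thesis and
countable choice, we show that S1S expresses the halting problem. Thus
Büchi's decidability theorem cannot be proved in the usual constructive
systems, and the S1S sentences provable in Martin-Löf type theory or in IZF
form an undecidable set. S2S is undecidable under either assumption.
\end{abstract}

\section{Introduction}

S1S speaks about natural numbers, their order, and sets of numbers.
Büchi~\cite{Buchi} showed that its classical theory is decidable by
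translating formulas into automata on infinite sequences.

Lichter and Smolka~\cite{LS} analyse this proof in constructive type
theory, representing sets as boolean sequences. They isolate a principle
\RF, equivalent to the additive Ramsey theorem, that suffices for the proof.
They show that \RF\ is equivalent to the existence of complement automata
and to excluded middle for S1S formulas. Since \RF\ is not provable
constructively, they obtain an assumption-free decidability result
by restricting S1S to ultimately periodic sequences.

This leaves open whether S1S over all sequences is decidable when \RF\ is
not available. In classical reverse mathematics there is no gap between the
theorem and its proof: Ko{\l}odziejczyk et al.~\cite{KMPS} show that
decidability, complementation, and the additive Ramsey theorem are
equivalent over $\M{RCA}_0$. Constructively, the question has to be asked for
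the full language. The formulas of~\cite{LS} are built with $\land$,
$\neg$, and $\exists$. Given \RF, these define $\lor$, $\to$, and $\forall$.
Without \RF\ they do not, and the missing connectives are the ones needed
to state Markov's principle or the infinite pigeonhole principle.

We answer the question for the two traditional non-classical views of
sequences. In the intuitionistic view, operations on sequences are
continuous. We take the theory \KV\ of Kleene's function realizability,
which is axiomatised by generalised continuity and Markov's principle.
In the recursive view, sequences are computable. We take the theory \RM,
which is axiomatised by Church's thesis and countable choice.
Both theories refute \RF.

Our first main result is that \emph{\KV\ proves or refutes every S1S
sentence} (Theorem~\ref{thm-decidable}). Every formula can be translated
into a nondeterministic parity automaton that is equivalent to it in \KV.
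So there is a second complete and decidable theory of S1S, which contradicts
the classical one. We also determine the axioms that are necessary and
sufficient for the translation.

The place of Büchi's complement operation is taken by an operation for
implication and universal quantification. Under continuity, these
connectives assert the existence of a continuous function. We show that
every such function can be converted, by a computation, into a sequence over
a finite alphabet whose correctness is checked by an automaton. The
conversion cannot ask which positions of a game are winning, since this
is a non-constructive question. It uses a pruning of graphs that preserves
accepting paths and never looks ahead.

Our second main result is that \emph{S1S expresses the halting problem in
\RM} (Theorem~\ref{thm-undecidable}). For every counter machine $M$ we give a
sentence
\[
\phi_M~=~\forall X.~(\forall Y\,\exists Z.~S_M(X,Y,Z))\to\exists W.~T_M(X,W)
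\]
where $S_M$ and $T_M$ are safety conditions. If $M$ halts, then $\phi_M$ has a
constructive proof using no assumption. Conversely, \RM\ proves that $\phi_M$
implies that $M$ halts. Hence no theory consistent with \RM\ proves that S1S
is decidable, and provability of S1S sentences in any such theory is
undecidable.

We complete the picture by showing that the first result does not extend
to the binary tree. In \KV, S2S defines arithmetic
(Theorem~\ref{thm-s2s}). Thus Rabin's theorem~\cite{Rabin} fails in both
views.

The closest earlier work on non-classical S1S is by Pradic and Riba.
They give an intuitionistic system for $\land$, $\neg$, and $\exists$
whose realizers are Mealy machines~\cite{PR1}, and a complete system based
on linear logic for such realizers~\cite{PR2}. As in their work, runs of
automata will act as realizers. Our connectives, however, are the ordinary
ones of intuitionistic analysis, and their realizers are arbitrary
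continuous functions. Holtmann, Kaiser, and Thomas~\cite{HKT} decide whether
a regular relation contains a total continuous function, and Filiot and
Winter~\cite{FW} do so for partial functions. In our terms, this covers
sentences $\forall Y.~R\to\exists Z.\,S$ with $R$ and $S$ read classically.
We use the game of Filiot and Winter. What we add is the treatment of
parameters, which allows such formulas to be nested without bound.

\paragraph{Organisation of the paper}
After preliminaries on the theories and on S1S, we prove the pruning
result and use it to replace strategies by sequences over a finite alphabet.
This yields the implication operation and decidability under continuity.
We then encode counter machines and prove undecidability under Church's
thesis. This part does not depend on the first. We finish with S2S.
The proofs have not been machine-checked.

\section{Preliminaries}

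Our base theory is \EL, elementary intuitionistic
analysis~\cite[\S1.9.10]{Troelstra}. It has variables for numbers and for
functions on numbers, primitive recursion with function parameters,
induction for all formulas, and choice for quantifier-free formulas.
Derivations in \EL\ can be read in Coq's type theory, where
quantifier-free choice is the constructive choice of~\cite{LS}.
We write \ELc\ for \EL\ with excluded middle. This theory contains
$\M{RCA}_0$ with full induction. An \emph{operator} is a map on
functions defined by primitive recursion, and thus by a term of \EL.

Strings may be empty. We write $u\sqsubseteq v$ if $u$ is a prefix of the
string or sequence $v$, and $\pre Ym$ for the prefix of $Y$ of length $m$.
We write $\{k\}$ for the partial recursive function with index $k$.
We will use \emph{Markov's principle}, \emph{Church's thesis}, and
\emph{countable choice}:
\begin{align*}
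\MP&~:=~\forall\alpha.~\neg\neg(\exists n.\,\alpha n\ne0)\to\exists n.\,\alpha n\ne0\\
\CT&~:=~\forall\alpha\,\exists k\,\forall n.~\{k\}n=\alpha n\\
\CC&~:=~(\forall n\,\exists m.~\phi(n,m))\to\exists\alpha\,\forall n.~\phi(n,\alpha n)
\qquad\text{for all formulas }\phi
\end{align*}

A formula is \emph{negative} if it is built from atoms and $\bot$ with
$\land$, $\to$, and $\forall$. It is \emph{almost negative} if, in addition,
subformulas $\exists n.\,\theta$ with quantifier-free $\theta$ are allowed.

\begin{fact}\label{f-transfer}
Every almost negative formula provable in \ELc\ is provable in $\EL+\MP$.
\end{fact}
\begin{proof}
Apply the Gödel--Gentzen translation. Instances of induction become
instances of induction, and the translation of quantifier-free choice
follows from quantifier-free choice and \MP. By \MP, an almost negative
formula is equivalent to its translation.
\end{proof}

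A function $f$ on strings is \emph{monotone} if $u\sqsubseteq v$ implies
$fu\sqsubseteq fv$. If the strings $f(\pre Ym)$ have unbounded length, they
determine a sequence $f[Y]$. We say that \emph{$f$ solves $(R,S)$} if $f$ is
monotone and
\[
\forall Y.~R(Y)\to
\bigl(\forall n\,\exists m.~|f(\pre Ym)|\ge n\bigr)\land
\forall Z.~\bigl(\forall m.~f(\pre Ym)\sqsubseteq Z\bigr)\to S(Y,Z)
\]
In words, $R(Y)$ implies that $f[Y]$ exists and satisfies $S(Y,f[Y])$.
This statement is almost negative if $R$ and $S$ are. In \EL\ it implies
$\forall Y.~R\to\exists Z.\,S$, by quantifier-free choice. The converse is
Troelstra's scheme of \emph{generalised continuity}:
\[
\GC~:=~(\forall Y.~R\to\exists Z.\,S)\to\exists f.~f\text{ solves }(R,S)
\]
Here $R$ is almost negative, $S$ is arbitrary, and both may have parameters.
The scheme is usually written with Kleene's application
$\gamma|Y$~\cite{Dorais,Troelstra}. Operators convert between the two codings
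of partial continuous functions. Restricting $Y$ and $Z$ to finite alphabets
gives a special case. We define
\[
\KV~:=~\EL+\MP+\GC\qquad\qquad\RM~:=~\EL+\CT+\CC
\]

We recall the soundness theorems for Kleene's two notions of
realizability~\cite{KV}, \cite[\S\S3.2--3.3]{Troelstra}.
Every theorem of \KV\ is \emph{function realizable}, by a recursive function.
Every theorem of \RM\ is \emph{number realizable}, where function variables
range over indices of total recursive functions. In both cases, $\neg\phi$ is
realizable if and only if the sentence $\phi$ is not, and an almost negative
arithmetical sentence is realizable if and only if it is true.
In particular, \KV\ and \RM\ are consistent.

\section{S1S and Parity Automata}

The formulas of \emph{S1S} are
\[
\phi,\psi~::=~x<y\mid x\in X\mid\bot\mid\phi\land\psi\mid\phi\lor\psi\mid
\phi\to\psi\mid\forall x.\phi\mid\exists x.\phi\mid\forall X.\phi\mid\exists X.\phi
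\]
We read them as formulas of \EL, with $x\in X$ standing for $Xx\ne0$.
So sets are boolean sequences, as in the AS semantics of~\cite{LS}.
A sequence over a finite alphabet $\Sigma$ is coded by a tuple of sets
through a fixed surjection $2^k\to\Sigma$. Capital letters will denote
such tuples as well. We call a sentence \emph{true} if it holds in the
classical standard model. Classically, every S1S formula is equivalent to a
negative one.

A \emph{parity automaton} has finitely many states, an initial state, and
transitions $(p,a,c,q)$, where $a$ is a letter and the number $c$ is a
\emph{priority}. A \emph{run} is a sequence of consecutive transitions
starting in the initial state. A sequence of priorities is \emph{accepting}
if for every odd priority that occurs infinitely often, greater priorities
occur infinitely often. Here ``infinitely often'' means
$\forall k\,\exists t\ge k$, so the condition is almost negative.
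Classically, it says that the limit superior is even. An automaton
\emph{accepts} $X$ if there exists a run on $X$ with accepting priorities.
A \emph{deterministic} automaton has exactly one transition for every state
and letter. A \emph{Mealy machine} is a deterministic finite automaton that
outputs one letter for each letter read.

We rely on three known results. The first two are used in the classical
metatheory.

\begin{fact}[Büchi~\cite{Buchi}, McNaughton~\cite{McN}; see~\cite{Thomas}]
\label{f-classical}
For every S1S formula without free first-order variables one can compute a
classically equivalent deterministic parity automaton. It is decidable
whether the formula is classically satisfiable, and if it is, an ultimately
periodic sequence satisfies it.
\end{fact}

\begin{fact}[Büchi and Landweber~\cite{BL}]\label{f-bl}
Let $\phi(L,K)$ be an S1S formula. Suppose that some function $F$ satisfies
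$\phi(L,FL)$ classically for all $L$, and that position $t$ of $FL$ depends only on
$\pre L{(t+1)}$. Then some Mealy machine computes such a function.
\end{fact}

\begin{fact}[Ko{\l}odziejczyk et al.~\cite{KMPS}]\label{f-complete}
\ELc\ proves every true S1S sentence.
\end{fact}
\begin{proof}
By~\cite[Section~3]{KMPS}, $\M{RCA}_0$ with $\Sigma^0_2$ induction proves for
each S1S formula that it is equivalent to its Büchi automaton. For a true
sentence this automaton has an ultimately periodic accepting run, which can
be verified in \EL.
\end{proof}

Statements about deterministic automata and Mealy machines are expressed in
S1S by quantifying over runs. Since these runs are given by operators, \ELc\
proves that the S1S formulations agree with the direct ones. Thus, by
Fact~\ref{f-complete}, \ELc\ proves the equivalence between a formula and its
automaton from Fact~\ref{f-classical}.

\section{Pruning}

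We show that a graph arriving layer by layer can be pruned to a forest
without losing all accepting paths. We argue in ordinary classical
mathematics and move the result into \ELc\ at the end. The lexicographic
comparison used for even priorities is familiar from determinisation and
complementation of Büchi automata~\cite{MS,KW}.

We define a total preorder $\preceq_d$ on strings of equal length over
$\{0,\dots,d\}$. For $d=0$ it is equality. For $d>0$, split $u=u'u''$ where
$u''$ is the longest suffix of $u$ not containing $d$. The \emph{key}
$\kappa u$ is defined as follows.
\begin{itemize}
\item If $d$ is even, $\kappa u$ is obtained from $u$ by replacing $d$ with $1$
and all other letters with $0$. Keys are ordered lexicographically.
\item If $d$ is odd, $\kappa u$ is the integer $-|u'|$.
\end{itemize}
If $\kappa u=\kappa v$, then $|u''|=|v''|$. So we may define
\[
u\preceq_d v~:=~\kappa u<\kappa v~\lor~(\kappa u=\kappa v\land u''\preceq_{d-1}v'')
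\]

\begin{fact}\label{f-limit}
For all large $t$, let $c_t\le d$, let $w_t$ be a string of length $t$ over
$\{0,\dots,d\}$, and let $w_tc_t\preceq_d w_{t+1}$. Let $p$ be a sequence each
of whose prefixes is a prefix of infinitely many $w_t$. If $\limsup c_t$ is
even, then $\limsup p$ is even.
\end{fact}
\begin{proof}
By induction on $d$. The case $d=0$ is trivial. For $d>0$ we show that either
$d$ is even and occurs infinitely often in $p$, in which case we are done, or
there is an $m$ such that for all large $t$
\begin{equation}\label{e-stable}
c_t\ne d,\qquad\kappa(w_tc_t)=\kappa w_{t+1},\qquad|w_t'|=m.
\end{equation}

Let $d$ be odd. Then $c_t\ne d$ for large $t$, and for these $t$ we have
$|w_t'|=|(w_tc_t)'|\ge|w_{t+1}'|$. Hence $|w_t'|$ is eventually constant,
which gives~\eqref{e-stable}.

Let $d$ be even and put $k_t:=(\kappa w_t)0^\omega$. In the lexicographic order,
\[
k_t~\le~\kappa(w_tc_t)0^\omega~\le~k_{t+1}.
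\]
So the $k_t$ converge pointwise to a sequence $k$ with $k_t\le k$ for large $t$.
By the assumption on $p$, the sequence $k$ marks the positions of $d$ in $p$.
Suppose there are finitely many, so that $k=a0^\omega$ for a string $a$.
For large $t$ the sequence $k_t$ starts with $a$, and thus $k_t=k$.
Both displayed inequalities are then equalities, which
gives~\eqref{e-stable}.

By~\eqref{e-stable} we have $w_t''c_t\preceq_{d-1}w_{t+1}''$ and $|w_t''|=t-m$
for large $t$. The inductive hypothesis applies to the strings $w''_{t+m}$, the
priorities $c_{t+m}$, and the sequence obtained from $p$ by dropping $m$
positions.
\end{proof}

Fix a finite set of \emph{edges}, each having a source, a target, and a
priority at most $d$. Let $L$ be a sequence of sets of edges.
We call $L$ a \emph{graph} if every source of an edge in $L_{t+1}$ is the
target of an edge in $L_t$. A \emph{path} of $L$ is an infinite sequence of
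consecutive edges $e_t\in L_t$. It is \emph{accepting} if its priorities are.
A \emph{pruning} of $L$ is a sequence of sets $K_t\subseteq L_t$ such that
$K_t$ contains exactly one edge into every target of $L_t$.

\begin{fact}[Pruning]\label{f-pruning}
There is a Mealy machine for which \ELc\ proves the following. The machine
maps every $L$ to a pruning $K$ of $L$, and if $L$ is a graph with an
accepting path, then $K$ has an accepting path.
\end{fact}
\begin{proof}
We first give a function with these properties such that $K_t$ depends only on
$L_0,\dots,L_t$. Should $L$ violate the graph condition, we prune arbitrarily
from then on. Otherwise we maintain strings $w_t(q)$, starting with the empty
string $w_0(q)$ for all $q$. For every target $q$ of $L_t$, we keep an edge of
$L_t$ into $q$ for which $w_t(p)c$ is maximal with respect to $\preceq_d$,
where $p$ is the source and $c$ the priority of the edge. This maximal string
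becomes $w_{t+1}(q)$. Thus $w_t(q)$ lists the priorities of a finite path
through $K_0,\dots,K_{t-1}$ ending in $q$.

Let $L$ have an accepting path with sources $q_t$ and priorities $c_t$.
Put $w_t:=w_t(q_t)$, and let $\pi_t$ be the finite path belonging to $w_t$.
By maximality, $w_tc_t\preceq_d w_{t+1}$. By König's lemma there is a sequence
$\pi$ of edges each of whose prefixes is a prefix of infinitely many $\pi_t$.
It is a path of $K$, and it is accepting by Fact~\ref{f-limit}.

The required relation between $L$ and $K$ is expressible in S1S.
Hence Fact~\ref{f-bl} provides a Mealy machine. Its correctness is a true S1S
sentence, and thus provable in \ELc\ by Fact~\ref{f-complete}.
\end{proof}

\section{Strategies and Schedules}

Let $G(X,Y,V)$ be an S1S formula, where $Y$ and $V$ range over sequences over
finite alphabets $\Sigma$ and $\Delta$. A \emph{strategy} is a function
$s:\Sigma^+\to\Delta$. Its response to $Y$ is the sequence $s\langle Y\rangle$
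that has the letter $s(\pre Y{(t+1)})$ at position $t$. We say that \emph{$s$ wins
for $X$} if $G(X,Y,s\langle Y\rangle)$ holds for all $Y$.

S1S cannot quantify over strategies. Classically one passes to positional
strategies, whose existence is usually shown by looking at winning regions.
We need a passage that is computable from $X$ and a given winning strategy.

\begin{fact}\label{f-schedule}
From $G$ one can compute a negative S1S formula $T(X,W)$. There are operators
$\Phi_0$ and $\Psi_0$ such that \ELc\ proves:
\begin{enumerate}
\item If $s$ wins for $X$, then $T(X,\Phi_0(X,s))$.
\item If $T(X,W)$, then $\Psi_0(X,W)$ wins for $X$.
\end{enumerate}
\end{fact}
\begin{proof}
Let $E$ be a deterministic parity automaton for $\neg G$, with states $Q$ and
initial state $q_0$. A \emph{schedule} is a sequence $W$ over the finite alphabet
$Q\times\Sigma\to\Delta$. Together with $X$, it defines a strategy $\Psi_0(X,W)$
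that runs $E$ along the play. If $E$ is in state $q$ before position $t$ and the
next letter of $Y$ is $y$, the strategy answers $W(t)(q,y)$.

Let $T(X,W)$ be a negative formula saying: for all $Y$ and $V$, the run of $E$ on
$(X,Y,V)$ is not accepting if $V(t)=W(t)(q_t,Y(t))$ for all $t$, where $q_t$ is the
state before position $t$. Then (2) holds by construction.

For (1), let $s$ win for $X$. As edges we take the tuples $(q,y,c,q')$, with
source $q$, letter $y\in\Sigma$, priority $c$, and target $q'$.
By recursion on $t$ we define a set $Q_t\subseteq Q$, strings $h_t(q)\in\Sigma^t$
for $q\in Q_t$, and $W(t)$, $L_t$, and $K_t$. We start with $Q_0:=\{q_0\}$ and the
empty string $h_0(q_0)$.
\begin{itemize}
\item $W(t)(q,y):=s(h_t(q)y)$ for $q\in Q_t$. Other values are a fixed letter.
\item $L_t$ contains the edges $(q,y,c,q')$ such that $q\in Q_t$ and $E$ goes from
$q$ to $q'$ with priority $c$ on the letter $(X(t),y,W(t)(q,y))$.
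\item $K_t$ is the output of the machine of Fact~\ref{f-pruning} after reading
$L_0,\dots,L_t$.
\item $Q_{t+1}$ is the set of targets of $L_t$. If $(q,y,c,q')\in K_t$, then
$h_{t+1}(q'):=h_t(q)y$.
\end{itemize}
This recursion defines an operator $\Phi_0(X,s):=W$, and $L$ is a graph.

Consider a path of $K$ with sources $q_t$, and let $Y$ be its sequence of letters.
By induction, $h_t(q_t)=\pre Yt$. Hence $W(t)(q_t,Y(t))=s\langle Y\rangle(t)$, and
the path has the priorities of the run of $E$ on $(X,Y,s\langle Y\rangle)$.
Since $s$ wins, the path is not accepting. By Fact~\ref{f-pruning}, $L$ has no
accepting path either. Every run considered in $T(X,W)$ yields a path of $L$ with
the same priorities. Thus $T(X,W)$ holds.
\end{proof}

\section{Implication Operation}

We fix negative S1S formulas $R(X,Y)$ and $S(X,Y,Z)$, at first without free
first-order variables. Let $Y$ and $Z$ range over sequences over $\Sigma$ and
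$\Gamma$. We say that $f$ is a \emph{solution for $X$} if $f$ solves $(R,S)$ with
parameter $X$. Following Filiot and Winter~\cite{FW}, we turn solutions into
strategies that announce the effect of their output on an automaton, one block late.

Let $D$ be a deterministic parity automaton for $S$. The \emph{summary} of a run of
$D$ on a nonempty interval is the triple $(p,c,q)$ consisting of the state before the
interval, the greatest priority on it, and the state after it.
Let $\Delta$ consist of all such triples and a letter \M{skip}.
For a sequence $V$ over $\Delta$, put $a_0:=0$, and let $a_1<a_2<\cdots$ be the
positive positions at which $V$ is not \M{skip}. The \emph{blocks} of $V$ are
$I_0:=\{0\}$ and $I_i:=(a_{i-1},a_i]$. We say that $V$ \emph{describes} a run if there
are infinitely many $a_i$ and $V(a_{i+1})$ is the summary of the run on $I_i$ for all
$i$. The following condition is expressible in S1S:
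\[
G(X,Y,V)~:=~R(X,Y)\to\exists Z.~
\text{the run of $D$ on $(X,Y,Z)$ is accepting and described by $V$}
\]

\begin{fact}\label{f-delay}
There are operators $\Phi_1$ and $\Psi_1$ such that \ELc\ proves:
\begin{enumerate}
\item If $f$ is a solution for $X$, then $\Phi_1(X,f)$ wins for $X$.
\item If $s$ wins for $X$, then $\Psi_1(X,s)$ is a solution for $X$.
\end{enumerate}
\end{fact}
\begin{proof}
(1) The strategy answers \M{skip} at position $0$. Let it have read a string $u$
ending at a position $t>0$, and let $a_i<t$ be the last block end determined by its
earlier answers. If $|fu|>a_i$, it answers with the summary on $I_i$ of the run of
$D$ on $(X,u,fu)$. Otherwise it answers \M{skip}. If $R(X,Y)$ holds, then $f[Y]$
exists. So the strategy answers with a summary infinitely often and describes the
run on $(X,Y,f[Y])$. This run is accepting since $S(X,Y,f[Y])$ holds.

(2) Given $u$, let $V$ be the string of answers of $s$ along $u$. Consider an $i$ with
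$a_{i+1}<|u|$, and let $V(a_{i+1})=(p,c,q)$. A string $v\in\Gamma^{|I_i|}$ \emph{fits} if
$D$, started in $p$ and reading $(X,u,v)$ on $I_i$, has summary $(p,c,q)$.
Let $v_i$ be the lexicographically first string that fits, or the first string of
length $|I_i|$ if none does. Let $fu$ be the concatenation of these $v_i$.
Then $f$ is monotone.

Let $R(X,Y)$ hold. Then $s\langle Y\rangle$ describes the accepting run on $(X,Y,Z)$
for some $Z$. So there are infinitely many blocks, $f[Y]$ exists, and all $v_i$ fit.
By induction on $i$, the runs on $(X,Y,Z)$ and $(X,Y,f[Y])$ have the same summary on
$I_i$. The limit superior of the priorities of a run is that of its block maxima.
Hence the second run is accepting, and $S(X,Y,f[Y])$ holds.
\end{proof}

Let \RC\ (\emph{regular continuity}) be the restriction of \GC\ to negative S1S
formulas $R$ and $S$ and tuples $Y$ and $Z$ of set variables.

\begin{theorem}[Implication]\label{thm-implication}
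From negative S1S formulas $R$ and $S$ one can compute a negative S1S formula $T$
such that:
\begin{enumerate}
\item $\EL+\MP$ proves $(\exists f.~f\text{ solves }(R,S))\toot\exists W.\,T$.
\item $\EL+\MP+\RC$ proves $(\forall Y.~R\to\exists Z.\,S)\toot\exists W.\,T$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that there are no free first-order variables. Obtain $T$ from $G$ with
Fact~\ref{f-schedule}. Composing the operators of Facts~\ref{f-schedule}
and~\ref{f-delay}, we get $\Phi$ and $\Psi$ such that \ELc\ proves
\begin{align*}
f\text{ is a solution for }X&~\to~T(X,\Phi(X,f))\\
T(X,W)&~\to~\Psi(X,W)\text{ is a solution for }X
\end{align*}
Both statements are almost negative. So (1) follows with Fact~\ref{f-transfer},
and (2) follows from (1).

A free first-order variable $x$ is handled with a new set parameter $U$. Replace $R$
by $\forall x.~x\in U\to R$, and $S$ likewise. In the resulting $T$, instantiate $U$
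with $\{x\}$ by replacing $z\in U$ with $\neg(z<x)\land\neg(x<z)$.
\end{proof}

\section{Continuity implies Decidability}

A formula is \emph{normal} if it has the form $\exists W.\,R$, where $R$ is a negative
S1S formula and $W$ is a possibly empty tuple of set variables.

\begin{fact}\label{f-normal}
For every S1S formula $\phi$ one can compute a normal formula $\hat\phi$ such that
$\EL+\MP+\RC$ proves $\phi\toot\hat\phi$.
\end{fact}
\begin{proof}
By recursion on $\phi$. Atoms and $\bot$ are normal. Put
\[
\M{sing}\,U~:=~\neg(\forall x.~x\notin U)\land\forall xy.~x\in U\to y\in U\to\neg(x<y)
\]
By \MP, this negative formula holds if and only if $U=\{x\}$ for some $x$.
We write $0\in U$ for the negative formula $\forall x.~(\forall y.~\neg(y<x))\to x\in U$,
which satisfies excluded middle in \EL. With bound variables renamed apart, we have:
\begin{align*}
(\exists W.R)\land(\exists W'.R')&~\toot~\exists WW'.~R\land R'\\
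(\exists W.R)\lor(\exists W'.R')&~\toot~\exists UWW'.~(0\in U\to R)\land(0\notin U\to R')\\
\exists x\,\exists W.R&~\toot~\exists UW.~\M{sing}\,U\land\forall x.~x\in U\to R\\
(\exists W.R)\to(\exists W'.R')&~\toot~\forall W.~R\to\exists W'.R'\\
\forall X\,\exists W.R&~\toot~\forall X.~\neg\bot\to\exists W.R\\
\forall x\,\exists W.R&~\toot~\forall U.~\M{sing}\,U\to\exists W\,\forall x.~x\in U\to R
\end{align*}
The first three right-hand sides are normal, and so is $\exists X\,\exists W.R$.
Theorem~\ref{thm-implication} applies to the last three.
\end{proof}

\begin{theorem}[S1S, continuity]\label{thm-decidable}~
\begin{enumerate}
\item For every S1S formula $\phi(X)$ without free first-order variables one can
compute a parity automaton $A$ such that \KV\ proves $\phi(X)\toot A\text{ accepts }X$.
\item For every S1S sentence $\phi$, \KV\ proves $\phi$ or \KV\ proves $\neg\phi$.
It is decidable which is the case.
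\item An S1S sentence is function realizable if and only if it is provable in \KV.
In this case it has a recursive realizer.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\hat\phi=\exists W.\,R$.

(1) Let $D$ be a deterministic parity automaton for $R(X,W)$. The statement that
$R(X,W)$ holds if and only if the run of $D$ on $(X,W)$ is accepting is almost negative
and provable in \ELc. So it is provable in $\EL+\MP$. Obtain $A$ from $D$ by erasing
the $W$ component of all letters. A run of $D$ yields a run of $A$. Conversely, a run
of $A$ yields a sequence $W$ and the run of $D$ on $(X,W)$, by taking for every
transition the first letter from which it arose. Priorities are preserved.

(2) By Fact~\ref{f-classical} we can decide whether $R(W)$ is classically satisfiable.
If it is not, $\forall W.\,\neg R$ is a true negative sentence. If it is, an ultimately
periodic sequence $w$ satisfies it. Then $\forall W.~W=w\to R$ is a true sentence, which
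we can write as a negative S1S sentence. By Facts~\ref{f-complete} and~\ref{f-transfer},
$\EL+\MP$ proves $\neg\hat\phi$ in the first case and $\hat\phi$ in the second.
The claim follows with Fact~\ref{f-normal}.

(3) Follows from (2) and the soundness of function realizability.
\end{proof}

The resulting theory is not the classical one. For instance, it refutes
$\forall X.~(\exists x.~x\in X)\lor\neg\exists x.~x\in X$, since no continuous function
selects a correct disjunct. By~\cite{LS}, this sentence follows from \RF.
The next result plays for the new translation the role that the equivalences
of~\cite{LS} play for Büchi's translation.

\begin{corollary}
Over \EL, the following sets of axioms are equivalent:
(a)~$\MP+\RC$;
(b)~all equivalences $\phi\toot\hat\phi$;
(c)~all S1S sentences provable in \KV.
\end{corollary}
\begin{proof}
(a) implies (b) by Fact~\ref{f-normal}. Assume (b), and consider
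$\phi:=\exists x.~x\in X$. If $\neg\neg\phi$, then the set containing just the least element
of $X$, which is given by an operator, witnesses $\hat\phi$. So we have \MP.
Now (c) follows as in the proof of Theorem~\ref{thm-decidable}\,(2).
Finally, (c) contains \MP\ and the equivalences of Theorem~\ref{thm-implication}\,(2).
These yield \RC\ by Theorem~\ref{thm-implication}\,(1).
\end{proof}

\section{Counter Machines in S1S}

We now turn to undecidability. The idea is that a hypothesis $\forall Y\,\exists Z.\,S$
can be used any finite number of times. Each use yields a pair $(Y,Z)$ that we regard as
a token, and tokens can represent counters. Our simulation may lose tokens. We deal with
this by restarting the machine forever, an idea from the undecidability proofs for
broadcast protocols~\cite{EFM} and lossy counter machines~\cite{Mayr}.

A \emph{counter machine} $M$ has counters $1$ and $2$ and finitely many control states,
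among them an initial state $q_0$ and a halting state $q_h$. Every state other than $q_h$
has either one transition $\M{inc}_c$, or one transition $\M{dec}_c$ and one transition
$\M{zero}_c$ for the same counter $c$. A decrement requires a positive counter, and a zero
test requires the counter to be zero. The state $q_h$ has one transition \M{restart}, which
leads to $q_0$ and clears both counters. So $M$ has a unique infinite run from $(q_0,0,0)$.
We say that $M$ \emph{halts} if this run contains a restart.

There are four \emph{places} for tokens: \M{pool}, $1$, $2$, and \M{used}.
Every transition has a \emph{source place} and a \emph{target place}:
\[
\M{inc}_c:\M{pool}\to c\qquad
\M{dec}_c:c\to\M{used}\qquad
\M{zero}_c,\,\M{restart}:\M{pool}\to\M{used}
\]

A \emph{message} is either \M{abort} or a pair $(\delta,b)$ of a transition of $M$ and a bit.
The variable $W$ ranges over sequences of messages. The letters of $X$ are \M{blank},
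\M{abort}, $(\delta,b,\M{go})$, and $(\delta,b,\M{stop})$. Every letter other than \M{blank}
carries a message. The letters \M{abort} and $(\delta,b,\M{stop})$ are \emph{final}.

The sequence $X$ is divided into \emph{rounds}. Round $0$ starts at position $p_0:=0$.
Round $r$ \emph{ends} with the first non-blank letter at a position $t\ge p_r$, if there is one.
If this letter is not final, round $r+1$ starts at $p_{r+1}:=t+1$. We say that
\emph{$X$ echoes $W$} in round $r$ if the round ends with a letter carrying the message $W(p_r)$.

A \emph{token} is a pair of sequences $Y$ over $\{0,1\}$ and $Z$ over $\{0,1,\dagger\}$.
In round $r$, the token is \emph{flagged} if $Y(p_r)=1$, and its \emph{label} is $Z(p_r)$.
Initially the token is alive and in the pool. If round $r$ ends with the message $(\delta,b)$,
a living token \emph{dies} in each of the following cases.
\begin{enumerate}
\item[(D1)] $\delta$ does not leave the control state entered by the transition of round $r-1$
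(the state $q_0$ if $r=0$).
\item[(D2)] Its label is $\dagger$.
\item[(D3)] It is flagged, and either it is not at the source place of $\delta$ or its label is not $b$.
\item[(D4)] $\delta$ is $\M{zero}_c$ and the token is at place $c$.
\end{enumerate}
A flagged token that survives the round \emph{moves} to the target place of $\delta$.
If $\delta$ is \M{restart}, every surviving token then returns to the pool.
Dead tokens stay dead and do not move. We define two conditions.
\begin{itemize}
\item $S_M(X,Y,Z)$: If a round ends with \M{abort}, the label of the token in this round is not
$\dagger$. If a round ends with a \M{stop} letter, the token does not move in this round.
\item $T_M(X,W)$: There is no $r$ such that round $r$ ends with a final letter and $X$ echoes $W$
in rounds $0,\dots,r$.
\end{itemize}
Each condition says that a deterministic finite automaton, computable from $M$, never reaches an
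error state. So it is expressed by a negative S1S formula, and the equivalence is provable in \EL.
We put
\[
\phi_M~:=~\forall X.~(\forall Y\,\exists Z.~S_M(X,Y,Z))\to\exists W.~T_M(X,W)
\]
Note that $\phi_M$ is classically true for every $M$. If round $0$ ends, one can choose $W(0)$
different from its message. The question is whether $W$ can be found without knowing whether
rounds end.

\begin{fact}\label{f-halts}
\EL\ proves that $\phi_M$ holds if $M$ halts.
\end{fact}
\begin{proof}
Let $\delta_0,\delta_1,\dots$ be the run of $M$, and let $\delta_{n-1}$ be the first restart.
The run has period $n$. Start with tokens $0,\dots,n-1$ in the pool, and for each $r<n$ move
some token $i(r)$ from the source place to the target place of $\delta_r$. This is possible:
the number of tokens at place $c$ equals the value of counter $c$ until the restart, and each
step takes at most one token from the pool. We extend $i$ with period $n$.

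Let $X$ be given and assume $\forall Y\,\exists Z.~S_M$. Let $\rho t$ be the number of non-blank
letters of $X$ before position $t$. For $k<n$ define $Y_k(t):=1$ if $i(\rho t)=k$, and $Y_k(t):=0$
otherwise. Using the assumption $n$ times, we obtain $Z_0,\dots,Z_{n-1}$ with $S_M(X,Y_k,Z_k)$.
Define
\[
W(t)~:=~\begin{cases}
\M{abort}&\text{if }Z_k(t)=\dagger\text{ for some }k<n\\
(\delta_{\rho t},\,Z_{i(\rho t)}(t))&\text{otherwise}
\end{cases}
\]
Suppose round $r$ ends with a final letter and $X$ echoes $W$ in rounds $0,\dots,r$.
If the letter is \M{abort}, some token has label $\dagger$ in round $r$, contradicting $S_M$.
Otherwise every round $j\le r$ has the message $(\delta_j,Z_{i(j)}(p_j))$, no token has label
$\dagger$ in it, and exactly token $i(j)$ is flagged. By induction on $j$, none of (D1)--(D4)
applies to any of the $n$ tokens, and they move as planned. So token $i(r)$ moves in round $r$,
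which ends with a \M{stop} letter. This again contradicts $S_M$.
\end{proof}

\section{Church's Thesis implies Undecidability}

Under continuity, tokens that agree on a long prefix receive the same labels at first.
Under Church's thesis, tokens have indices and can be told apart. We use this to allow only
finitely many tokens to survive the first round, and to punish moving two tokens at once.

\begin{fact}\label{f-converse}
\RM\ proves that $M$ halts if $\phi_M$ holds.
\end{fact}
\begin{proof}
We read the values of partial recursive functions modulo the size of the relevant alphabet.
For every index $j$ we construct a sequence $X^j$ that plays against $\{j\}$.
At the same time we assign labels to all numbers $k$, where $k$ stands for a token with
flags~$\{k\}$.

\emph{Construction.} Stage $t$ defines $X^j(t)$. After a final letter, all letters are \M{blank}.
Otherwise position $t$ belongs to some round $r$, and we perform two steps.
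\begin{enumerate}
\item Go through $k=0,\dots,t$. If $k$ has no label for round $r$ yet and $\{k\}p_r$ converges
within $t$ steps, give it a label. The label is $1$ if $k$ is alive and flagged and no token has
received the label $1$ in this round. Otherwise the label is $0$.
\item If $\{j\}p_r$ does not converge within $t$ steps, put $X^j(t):=\M{blank}$.
If it yields \M{abort}, give all remaining tokens the label $0$ and put $X^j(t):=\M{abort}$.
If it yields $(\delta,b)$, give all remaining tokens the label $\dagger$. They are now dead,
whatever their flags are. For the finitely many other tokens the flags are known, and we compute
the effect of the round. Put $X^j(t):=(\delta,b,\M{go})$ if some token moves, and
$X^j(t):=(\delta,b,\M{stop})$ if none does.
\end{enumerate}
The sequence $X^j$ is primitive recursive, uniformly in $j$.

\emph{The hypothesis of $\phi_M$ holds for $X^j$.} Given $Y$, \CT\ provides $k$ with $Y=\{k\}$.
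In every round that starts, $k$ receives a label, at the latest at a stage $t\ge k$ by which
$\{k\}p_r$ has converged. Let $Z(p_r)$ be this label, and let $Z$ be $0$ at positions where no round
starts. The sequence $Z$ exists by quantifier-free choice. No label $\dagger$ is given in a round
ending with \M{abort}, and no token moves in a round ending with a \M{stop} letter.
Thus $S_M(X^j,Y,Z)$.

\emph{Diagonalisation.} Assume $\phi_M$. Then for every $j$ there is a $W$ with $T_M(X^j,W)$.
By \CT\ and \CC\ there is a total recursive function $g$ such that $\{gj\}$ is total and
$T_M(X^j,\{gj\})$ for all $j$. The recursion theorem yields a $j$ with $\{j\}=\{gj\}$.
Put $W:=\{j\}$ and $X:=X^j$. Since $W$ is total, every round that starts also ends, and $X$ echoes
$W$ in it. By $T_M(X,W)$, no round ends with a final letter. So there are infinitely many rounds,
and in each of them some token moves.

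\emph{Counting.} Only a finite number $N$ of tokens is alive after round $0$. Without a restart,
a token can move at most twice. So any $2N+1$ consecutive rounds contain a restart.
A \emph{cycle} consists of the rounds after a restart up to and including the next restart.
Among the first $N+1$ cycles there is one in which no token dies. We consider this cycle.

At its beginning all living tokens are in the pool. By (D2), in each of its rounds all living
tokens are labelled in step~1. At least one of them is flagged, since some token moves.
If two were flagged, the labels $1$ and $0$ would both be given to living flagged tokens,
and one of these would die by (D3). Hence exactly one token moves, and it goes from the source
place to the target place of the round's transition. By (D4), a transition $\M{zero}_c$ is taken only
when place $c$ is empty. By (D1), the transitions are consecutive and start in $q_0$.
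So the numbers of living tokens at places $1$ and $2$ follow the run of $M$ from $(q_0,0,0)$.
The cycle ends with a restart. Thus $M$ halts.
\end{proof}

\begin{theorem}[S1S, Church's thesis]\label{thm-undecidable}~
\begin{enumerate}
\item \RM\ proves that $\phi_M$ holds if and only if $M$ halts. It also proves that no function
decides $\phi_M$ for all $M$.
\item Let $\Theta$ be a theory that contains \EL\ and is consistent with $\CT+\CC$.
Then the set of S1S sentences provable in $\Theta$ is undecidable.
\item The set of number realizable S1S sentences is not recursively enumerable.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The equivalence is given by Facts~\ref{f-halts} and~\ref{f-converse}. Their proofs are uniform
in $M$ if $S_M$ and $T_M$ are read as arithmetical conditions with the number parameter $M$.
By \CT, a function deciding $\phi_M$ would be recursive. It would solve the halting problem for
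counter machines, which is refuted by the usual diagonal argument and Minsky's simulation~\cite{Minsky}.

(2) Say that $M$ \emph{loops} if its run reaches a state $\ell$ with a transition $\M{inc}_1$ from $\ell$
to $\ell$. Counter machines simulate Turing machines with two outcomes~\cite{Minsky}. Hence the halting
machines and the looping machines are recursively inseparable. If $M$ halts, $\Theta$ proves $\phi_M$ by
Fact~\ref{f-halts}. If $M$ loops, \EL\ proves that $M$ does not halt. Then $\Theta+\CT+\CC$ refutes
$\phi_M$, and so $\Theta$ does not prove it.

(3) By (1) and soundness, $\neg\phi_M$ is number realizable if and only if $M$ does not halt.
\end{proof}

By (1), no theory $\Theta$ as in (2) proves that truth of S1S sentences is decidable.
The theorem applies to \EL, to Heyting arithmetic in all finite types~\cite{Troelstra}, and to
IZF~\cite{McCarty} and its subtheories containing \EL. In each case \MP\ and \CC\ may be added.
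It applies to Martin-Löf type theory, which proves \CC\ and is consistent with \CT~\cite{Pedrot}.
It applies to Coq's type theory provided that this theory is consistent with $\CT+\CC$.
We do not prove this; see Forster~\cite{Forster} for a discussion of such axioms.

\section{Continuity and S2S}

In \emph{S2S}, first-order variables range over binary strings, and the atoms are $x\in X$,
$x\sqsubseteq y$, $y=x0$, and $y=x1$. We read S2S in \EL\ by coding strings as numbers.
We identify the number $n$ with the string $0^n$. Then S1S is a fragment of S2S, and
Theorem~\ref{thm-undecidable} carries over. We show that S2S is undecidable under continuity, too.

The \emph{column} of a number $a$ consists of the strings with prefix $a1$. Different numbers have
disjoint columns. Let $\M{free}(a,Y)$ say that no element of the column of $a$ is in $Y$, and let
$\M{one}\,Y$ say that any two elements of $Y$ are equal. Both formulas are negative. We define
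\begin{align*}
\M{Le}(A,B)~:=~\forall Y.~&\M{one}\,Y\to\exists Y'.~\M{one}\,Y'\land{}\\
&\forall a\in A.~\M{free}(a,Y')\to\exists b\in B.~\M{free}(b,Y)
\end{align*}
The next fact is a uniform version of the known strictness of the hierarchy of omniscience principles
$\M{LLPO}_n$~\cite{Richman,Weihrauch}.

\begin{fact}\label{f-le}
\KV\ proves $\M{Le}(A,B)\toot|A|\le|B|$ for nonempty bounded sets $A$ and $B$ of numbers.
\end{fact}
\begin{proof}
Let $\iota:A\to B$ be injective. Given $Y$, put $Y':=\{a1w\mid a\in A,\ (\iota a)1w\in Y\}$.
Then $\M{one}\,Y$ implies $\M{one}\,Y'$, and $\M{free}(a,Y')$ implies $\M{free}(\iota a,Y)$.

Conversely, assume $\M{Le}(A,B)$ and $|A|>|B|$. We derive a contradiction, and so may use case distinctions.
We apply \GC\ to the second line of $\M{Le}$, treating $a$ and $b$ as first values of sequences.
This yields a code $h$ of a partial function $a\mapsto h\langle a\rangle$ on numbers, where each equation
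$h\langle a\rangle=b$ is witnessed by a single value of $h$. Whenever $a\in A$ is free in $Y'$,
$h\langle a\rangle$ is an element of $B$ that is free in $Y$. By a second application of \GC, the pair
$(Y',h)$ depends continuously on those $Y$ that satisfy $\M{one}\,Y$.

Let $(Y_0',h_0)$ belong to the empty set. For every $b$, the sets $\{b10^j\}$ converge to the empty set.
So any given finite part of $(Y'_0,h_0)$ is shared by the pair $(Y',h)$ belonging to $Y=\{b10^j\}$, for large $j$.
Note that $b$ is not free in this $Y$.

Suppose all $a\in A$ are free in $Y_0'$. Then there are $a\ne a'$ in $A$ and a $b$ with
$h_0\langle a\rangle=h_0\langle a'\rangle=b$. For large $j$ the same equations hold for $h$.
So neither $a$ nor $a'$ is free in $Y'$, contradicting $\M{one}\,Y'$.

Suppose $Y_0'$ has an element $y$ in the column of some $a'\in A$. Since $|A|\ge2$, there is an $a\ne a'$ in $A$.
It is free in $Y_0'$, so $b:=h_0\langle a\rangle$ is defined. For large $j$ we have $y\in Y'$ and
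$h\langle a\rangle=b$. Then $a$ is free in $Y'$, and so $b$ is free in $Y$. Contradiction.
\end{proof}

\begin{theorem}[S2S, continuity]\label{thm-s2s}
In every consistent extension of \KV, the set of provable S2S sentences is undecidable.
The set of function realizable S2S sentences is not arithmetical.
\end{theorem}
\begin{proof}
We have $x+y=z$ if and only if $y\le z$ and the intervals $[0,x]$ and $[y,z]$ have the same size.
So S2S defines addition in \KV\ by Fact~\ref{f-le}. The rest is standard. The number $x$ divides $y$ if and only if
$y$ belongs to every set that contains $0$ and is closed under adding $x$. Multiplication is first-order definable
from addition and divisibility, since $x^2+x$ is the least common multiple of $x$ and $x+1$, and
$(x+y)^2=x^2+2xy+y^2$. By Fact~\ref{f-transfer}, the negative translation of this definition is correct in \KV.

So for every sentence $\psi$ of first-order arithmetic we can compute an S2S sentence $\psi^*$ that is equivalent in
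\KV\ to the negative translation of $\psi$. For a consistent extension of \KV, the sentences $\psi$ with provable
$\psi^*$ form a consistent extension of Peano arithmetic, which is undecidable~\cite{TMR}.
Finally, $\psi^*$ is function realizable if and only if $\psi$ is true.
\end{proof}

\section{Final Remarks}

We have considered S1S with all connectives and all sequences in the absence of \RF.
Under continuity and Markov's principle, formulas still translate into automata, and the theory is complete
and decidable. So \RF\ is needed for the classical behaviour of S1S, as Lichter and Smolka show,
but a decision procedure can exist where \RF\ is false. Some assumption is needed, however.
Under Church's thesis and countable choice no decision procedure exists, and without assumptions provability
is undecidable. This holds already for sentences with four blocks of set quantifiers over safety conditions.

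Countable choice cannot be dropped from Theorem~\ref{thm-undecidable}. The theory $\ELc+\CT$ holds in the model
of recursive functions, and by Fact~\ref{f-complete} it proves exactly the true S1S sentences.

Several questions remain. The number realizable S1S sentences form a set that is hard for both $\Sigma^0_1$ and
$\Pi^0_1$, and we do not know whether it is as hard as true arithmetic. We also do not know whether Brouwer's
continuity principle for total relations, together with bar induction and \MP, decides every S1S sentence.
Finally, since the decision procedure for \KV\ is assembled from standard constructions on automata,
it appears suitable for verification in a proof assistant.

\begin{thebibliography}{99}
\small
\bibitem{Buchi} J.~R. Büchi. On a decision method in restricted second order arithmetic.
In \emph{Logic, Methodology and Philosophy of Science}, 1--11. Stanford University Press, 1962.
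\bibitem{BL} J.~R. Büchi and L.~H. Landweber. Solving sequential conditions by finite-state strategies.
\emph{Trans. Amer. Math. Soc.} 138:295--311, 1969.
\bibitem{Dorais} F.~G. Dorais. Classical consequences of continuous choice principles from intuitionistic analysis.
\emph{Notre Dame J. Formal Logic} 55(1), 2014. arXiv:1207.6434.
\bibitem{EFM} J. Esparza, A. Finkel, and R. Mayr. On the verification of broadcast protocols. In \emph{LICS}, 1999.
\bibitem{FW} E. Filiot and S. Winter. Synthesizing computable functions from rational specifications over infinite words.
In \emph{FSTTCS}, 2021. arXiv:2103.05674.
\bibitem{Forster} Y. Forster. Church's thesis and related axioms in Coq's type theory. In \emph{CSL}, 2021.
\bibitem{HKT} M. Holtmann, {\L}. Kaiser, and W. Thomas. Degrees of lookahead in regular infinite games.
In \emph{FoSSaCS}, 2010.
\bibitem{KW} D. Kähler and T. Wilke. Complementation, disambiguation, and determinization of Büchi automata unified.
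In \emph{ICALP}, 2008.
\bibitem{KV} S.~C. Kleene and R.~E. Vesley. \emph{The Foundations of Intuitionistic Mathematics}. North-Holland, 1965.
\bibitem{KMPS} L.~A. Ko{\l}odziejczyk, H. Michalewski, C. Pradic, and M. Skrzypczak.
The logical strength of Büchi's decidability theorem. \emph{Log. Methods Comput. Sci.} 15(2), 2019.
\bibitem{LS} M. Lichter and G. Smolka. Constructive analysis of S1S and Büchi automata. arXiv preprint, April 2018.
\bibitem{Mayr} R. Mayr. Undecidable problems in unreliable computations. \emph{Theoret. Comput. Sci.} 297:337--354, 2003.
\bibitem{McCarty} D.~C. McCarty. \emph{Realizability and Recursive Mathematics}. PhD thesis, University of Oxford, 1984.
\bibitem{McN} R. McNaughton. Testing and generating infinite sequences by a finite automaton.
\emph{Information and Control} 9:521--530, 1966.
\bibitem{Minsky} M. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
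\bibitem{MS} D.~E. Muller and P.~E. Schupp. Simulating alternating tree automata by nondeterministic automata.
\emph{Theoret. Comput. Sci.} 141:69--107, 1995.
\bibitem{Pedrot} P.-M. Pédrot. ``Upon this quote I will build my Church thesis''. In \emph{LICS}, 2024.
\bibitem{PR1} C. Pradic and C. Riba. A Curry--Howard approach to Church's synthesis.
\emph{Log. Methods Comput. Sci.} 15(4), 2019.
\bibitem{PR2} C. Pradic and C. Riba. A Dialectica-like interpretation of a linear MSO on infinite words.
In \emph{FoSSaCS}, LNCS 11425, 470--487, 2019.
\bibitem{Rabin} M.~O. Rabin. Decidability of second-order theories and automata on infinite trees.
\emph{Trans. Amer. Math. Soc.} 141:1--35, 1969.
\bibitem{Richman} F. Richman. Polynomials and linear transformations. \emph{Linear Algebra Appl.} 131:131--137, 1990.
\bibitem{TMR} A. Tarski, A. Mostowski, and R.~M. Robinson. \emph{Undecidable Theories}. North-Holland, 1953.
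\bibitem{Thomas} W. Thomas. Languages, automata, and logic. In \emph{Handbook of Formal Languages}, vol.~3, 389--455.
Springer, 1997.
\bibitem{Troelstra} A.~S. Troelstra, editor. \emph{Metamathematical Investigation of Intuitionistic Arithmetic and Analysis}.
Lecture Notes in Mathematics 344. Springer, 1973.
\bibitem{Weihrauch} K. Weihrauch. The TTE-interpretation of three hierarchies of omniscience principles.
Informatik Berichte 130, FernUniversität Hagen, 1992.
\end{thebibliography}

\end{document}
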